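\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pcr}{\textup{\textbf{(cr)}}}
\newcommand{\pr}{\textup{\textbf{(r)}}}
\newcommand{\ptr}{\textup{\textbf{(tr)}}}
\newcommand{\plin}{\textup{\textbf{(lin)}}}

\title{Realizability of spaces of real places}
\author{Claude}
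\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compact metrizable spaces occur as the space of $\R$-places of a field. The criterion is an extension property for line fields. All one-dimensional compact metrizable spaces satisfy it, and the torus does not. For arbitrary compact spaces, it characterizes realizability up to elementary equivalence, but not realizability itself.
\end{abstract}
\maketitle

\section{Introduction}

The topology of real places goes back to Dubois (\cite{Dub70}) and Brown (\cite{Bro71}). An \emph{$\R$-place} of a field $K$ is a place $\xi\colon K\to\R\cup\{\infty\}$, and these form a compact Hausdorff space $M(K)$. It is a quotient of the space of orderings of $K$, and Craven showed that the topological spaces which arise as spaces of orderings are exactly the Boolean spaces (\cite{Cra75}). The corresponding problem for $M(K)$ has remained open. Spaces of $\R$-places can be connected and can have dimension greater than one, and work on the problem has produced examples and closure properties rather than a criterion (see \cite{Osi10}, \cite{EO11}, \cite{KK12}, \cite{B+14}, and the survey \cite{Gon12}).

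In this paper we solve the problem for metrizable spaces, and we solve it up to elementary equivalence for all compact spaces. We compare the following properties of a compact Hausdorff space $M$:
\begin{enumerate}
\item[\pcr] $M$ is homeomorphic to $M(K)$ for some countable field $K$;
\item[\pr] $M$ is \emph{realizable}, i.e., homeomorphic to $M(K)$ for some field $K$;
\item[\ptr] $M$ is elementarily equivalent to a realizable space;
\item[\plin] $M$ has the \emph{line extension property}: for all closed sets $B\subseteq A\subseteq M$, every real vector bundle $E$ over $A$ with nonzero fibres, and every nowhere vanishing section $s$ of $E|_B$, there is a line subbundle $L\subseteq E$ with $L_y=\R s(y)$ for all $y\in B$.
\end{enumerate}
Note that \plin\ asks us to extend the line spanned by $s$, and not $s$ itself. The definitions give
\[\pcr\Longrightarrow\pr\Longrightarrow\ptr.\]
Our main result locates the purely topological property \plin\ in this chain.

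\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(A)] For compact metrizable spaces we have
\[\pcr\Longleftrightarrow\pr\Longleftrightarrow\ptr\Longleftrightarrow\plin,\]
and these properties hold if and only if $M$ embeds into $M(\Q(x_1,x_2,\dots))$.
\item[(B)] For compact Hausdorff spaces we have
\[\pcr\Longrightarrow\pr\Longrightarrow\ptr\Longleftrightarrow\plin,\]
and neither of the first two arrows can be reversed.
\item[(C)] Every compact metrizable space of dimension at most $1$ is realizable. A compact metrizable space $M$ of dimension $2$ is realizable if and only if, for every closed $B\subseteq M$ and every continuous $f\colon B\to S^1\subseteq\mathbb{C}$, the square $f^2$ extends to a continuous map $M\to S^1$. No space of $\R$-places, metrizable or not, contains a $2$-dimensional disc.
\end{enumerate}
\end{theorem}

In particular, a compact polyhedron is realizable if and only if its dimension is at most $1$. We do not obtain a criterion for \pr\ itself in the non-metrizable case. Part (B) shows that no such criterion can be first-order.

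The comparison of these properties is modelled on the treatment of henselianity by Anscombe and Jahnke (\cite{AJ18}), with \pr\ and \ptr\ in the roles of `henselian' and `$t$-henselian'. They divide the existence of a henselian valuation into finite levels, control it in countable models by omitting types, and, following Prestel--Ziegler and Fehm--Jahnke, build their fields from an inverse system of places which is better behaved at each level. Their obstruction is self-similarity: a valuation cannot be singled out if a different one looks the same. We use none of their theorems, but our arguments loosely resemble both halves of this scheme. For (A), we assemble a continuous family of places from a tower of finite-level approximations, removing the indeterminacy of one field element at each level. For (B), we find a self-similar configuration in any field realizing a certain large space, and show that it cannot be deformed along an arc.

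In Section~\ref{sec:lin} we reformulate \plin\ and show that it is elementary. Section~\ref{sec:nec} shows that every space of $\R$-places has this property. The tower is built in Section~\ref{sec:met}, where we prove parts (A) and (C). Section~\ref{sec:nonmet} contains the self-similarity argument and the proof of part (B).

\subsection{Preliminaries and known results}\label{sec:prelim}

From now on `compact' includes `Hausdorff', sections are continuous, and $\dim$ is covering dimension (see \cite{Eng78}). Vectors carry the Euclidean norm and matrices the operator norm. Two compact spaces are \emph{elementarily equivalent} if their $C^*$-algebras of continuous functions are elementarily equivalent in continuous logic (see \cite{FHS14}; the notion originates in \cite{Ban87}). By the L\"owenheim--Skolem Theorem, every compact space is elementarily equivalent to a metrizable one.

We identify $\R\cup\{\infty\}$ with the circle $\PP^1(\R)$. The topology of $M(K)$ is the coarsest one for which all the maps
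\[\hat a\colon M(K)\to\PP^1(\R),\qquad \xi\mapsto\xi(a)\qquad(a\in K)\]
are continuous. Thus $M(K)$ is metrizable when $K$ is countable. We write $H(K)$ for the ring of those $a\in K$ for which $\hat a$ is everywhere finite, and $X_K$ for the space of orderings with the Harrison topology. For $P\in X_K$, let $R_P$ be the real closure, let $\st\colon R_P\to\R\cup\{\infty\}$ be the standard part map, and let $\lambda(P)$ be its restriction to $K$.

\begin{fact}[see {\cite[\S9]{Lam83}}]\label{fact:basic}
The space $M(K)$ is compact, and $\lambda\colon X_K\to M(K)$ is continuous and surjective. Every continuous real function on a closed subset of $M(K)$ is a uniform limit of functions $\hat a$ with $a\in H(K)$.
\end{fact}

The last assertion is the Stone--Weierstrass Theorem, applied to the separating $\Q$-algebra $H(K)$. The following results on realizability were known.
\begin{enumerate}
\item Every Boolean space is realizable (\cite{Osi10}).
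\item The realizable spaces are closed under finite disjoint unions, closed subspaces, and products with Boolean spaces (\cite{EO11}).
\item The space $M(\R(x))$ is a circle. For real closed $R$, the space $M(R(x))$ is metrizable if and only if $R$ has a countable dense subfield (\cite{MMO10}).
\item The space $M(\R(x,y))$ has dimension $2$, but cohomological dimension $1$ with respect to $2$-divisible coefficient groups (\cite{B+14}).
\end{enumerate}
The last of these is the closest precursor of the squaring condition in (C), and it shows that \plin\ is weaker than having dimension at most $1$. The following test case is the subject of \cite{KK12}.

\begin{question}
Is the torus the space of $\R$-places of some field?
\end{question}

By Theorem~\ref{thm:main}(C), the answer is no.

\section{The line extension property}\label{sec:lin}

Every vector bundle over a compact space $A$ is a subbundle of some $A\times\R^m$, and so is the image of a continuous family of orthogonal projections. We first show that it is enough to extend lines approximately.

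\begin{lemma}\label{lem:approx}
Let $M$ be compact. Suppose that for every closed $A\subseteq M$, every subbundle $E\subseteq A\times\R^m$ with nonzero fibres, and every section $s$ of $E$ with $|s|\le1$, there are a line subbundle $L\subseteq E$ and a section $s'$ of $L$ with $|s-s'|<\frac12$. Then $M$ has \plin.
\end{lemma}
\begin{proof}
Let $A,B,E,s$ be as in \plin. We may rescale $s$ so that $|s|=1$ on $B$. By Tietze's Theorem, followed by projection to $E$ and radial truncation, $s$ extends to a section of $E$ over $A$ with $|s|\le1$. Choose $L$ and $s'$ as in the hypothesis.

Let $U=\{|s|>\frac12\}$, and choose a continuous $\rho\colon A\to[0,1]$ which equals $1$ on $B$ and has support in $U$. The section $s'+\rho(s-s')$ is at distance less than $\frac12$ from $s$, so it does not vanish on $U$. It equals $s$ on $B$, and it spans $L$ on $U\setminus\operatorname{supp}\rho$. The lines it spans over $U$, together with $L$ outside $\operatorname{supp}\rho$, form the required subbundle.
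\end{proof}

\begin{lemma}\label{lem:dim}
Let $A$ be compact with $\dim A\le n$, let $B\subseteq A$ be closed, and let $E$ be a vector bundle of rank greater than $n$ over $A$. Then every nowhere vanishing section of $E|_B$ extends to a nowhere vanishing section of $E$. In particular, compact spaces of dimension at most $1$ have \plin.
\end{lemma}
\begin{proof}
Cover $A$ by finitely many closed sets over which $E$ is trivial, and extend the section over one of them at a time. This is possible by Alexandroff's Theorem: for $k\ge n$, a map to $S^k$ from a closed subset of a compact space of dimension at most $n$ extends to the whole space. For the last assertion, split $A$ into clopen sets on which the rank is constant, and take $L=E$ where the rank is $1$.
\end{proof}

For a symmetric matrix $a$ over a real closed field, let $\pi(a)$ be the orthogonal projection onto the sum of the eigenspaces with eigenvalue greater than $\frac12$. Over $\R$, the map $\pi$ is continuous at matrices which do not have $\frac12$ as an eigenvalue. If $\|a-e\|<\delta\le\frac12$ for an orthogonal projection $e$, then by Weyl's inequalities each eigenvalue of $a$ is within $\delta$ of $0$ or $1$, we have $\|\pi(a)-a\|<\delta$, and $\pi(a)$ has the same rank as $e$.

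\begin{proposition}\label{prp:elem}
The property \plin\ is preserved under elementary equivalence.
\end{proposition}
\begin{proof}
Fix $m\ge 1$. Let $\Pi$ be the set of nonzero orthogonal projections of $\R^m$, and let $\Gamma$ be the compact set of triples $(e,s,l)\in\Pi\times[-1,1]^m\times\Pi$ such that
\[\operatorname{rank}l=1,\qquad el=l,\qquad |es-ls|\le\tfrac14.\]
For symmetric matrices $a,l$ and a vector $s$, all with entries in $[-1,1]$, put
\[\Phi_m(a,s,l)=\max\{0,\,1-4\dist(a,\Pi)\}\cdot\dist\big((\pi(a),s,l),\Gamma\big).\]
This is a continuous function on a cube, hence a uniform limit of polynomials. Let the entries now range over the continuous functions $M\to[-1,1]$. Then
\[\sigma_m(M)=\sup_{a,s}\ \inf_l\ \|\Phi_m(a,s,l)\|_\infty\]
is a uniform limit of values of sentences, and so depends only on the elementary equivalence class of $M$. We show that \plin\ holds if and only if $\sigma_m(M)=0$ for all $m$.

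Assume \plin, and let $a,s$ be given. On $A=\{\dist(a,\Pi)\le\frac14\}$ put $e=\pi(a)$. Extend the line spanned by $es$ on $\{|es|\ge\frac14\}$ to a line subbundle of the image of $e$, and let $l$ be the orthogonal projection onto it. Then $(e,s,l)\in\Gamma$ on $A$. After extending the entries of $l$ to $M$, we get $\Phi_m(a,s,l)=0$ everywhere.

Conversely, assume $\sigma_m(M)=0$ for all $m$. Let $A,E,s$ be as in Lemma~\ref{lem:approx}, and let $e$ be the orthogonal projection onto $E$. Extending the entries of $e$ and $s$ to $M$, we find $l$ such that $(e,s,l)$ is uniformly as close to $\Gamma$ on $A$ as we wish. On $\Gamma$ we have $ele=l$. Hence, for a close enough approximation, $l'=\pi(ele)$ is a continuous family of rank one projections with $|s-l's|<\frac12$. Its image lies in $E$, so Lemma~\ref{lem:approx} applies.
\end{proof}

\section{`Realizable' implies `line extension'}\label{sec:nec}

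A nonzero vector over $K$ determines a line at every $\R$-place, even at places where the vector itself specializes to zero. This is the source of \plin. Since a topological bundle need not be defined over $K$, we carry out the construction in the real closures of $K$ and then descend.

\begin{proposition}\label{prp:nec}
For every field $K$, the space $M(K)$ has \plin.
\end{proposition}
\begin{proof}
Let $A,E,s$ be as in Lemma~\ref{lem:approx}, and let $e$ be the orthogonal projection onto $E$. By Fact~\ref{fact:basic}, there are a symmetric matrix $a$ and a vector $b$ over $H(K)$ such that
\[\|\hat a-e\|<\tfrac18\quad\text{and}\quad|\hat b-s|<\tfrac18\quad\text{on }A.\]
Put $e'=\pi(\hat a)$. This is a continuous family of nonzero projections on $A$, and $\|e'-e\|<\frac14$.

Let $P\in\lambda^{-1}(A)$ and $\xi=\lambda(P)$. Write $\pi_P$ for $\pi(a)$, computed in $R_P$. Diagonalizing $a$ by an orthogonal matrix over $R_P$ and taking standard parts, we see that $\st(\pi_P)=e'(\xi)$. In particular $\pi_P\neq0$. Let $u_P$ be the first nonzero vector in the list
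\[\pi_Pb,\ \pi_P\varepsilon_1,\ \dots,\ \pi_P\varepsilon_m,\]
where $\varepsilon_1,\dots,\varepsilon_m$ is the standard basis. Let $\ell_P\in\PP^{m-1}(\R)$ be the line spanned by $\st(u_P/|u_P|)$. By construction, $\ell_P$ lies in the image of $e'(\xi)$ and contains the vector $e'(\xi)\hat b(\xi)$.

\begin{claim}
The map $P\mapsto\ell_P$ is continuous on $\lambda^{-1}(A)$.
\end{claim}
\begin{proof}[Proof of claim]
Let $N$ be a neighbourhood of $\ell_{P_0}$. Choose an open semialgebraic set $S\subseteq\PP^{m-1}(\R)$, defined over $\Q$, which contains $\ell_{P_0}$ and has closure in $N$. The statement that the line $R_Pu_P$ belongs to $S(R_P)$ is a first-order statement in $R_P$ about the entries of $a$ and $b$. By Tarski's quantifier elimination, it defines a clopen set of orderings. This set contains $P_0$, and for each of its members $P$ we have $\ell_P\in\overline S\subseteq N$.
\end{proof}

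\begin{claim}
The line $\ell_P$ depends only on $\xi=\lambda(P)$.
\end{claim}
\begin{proof}[Proof of claim]
Let $k\subseteq\R$ be the residue field of $\xi$, and let $k'$ be its relative algebraic closure in $\R$. Let $K'$ be the unramified extension of the henselization of $(K,\xi)$ with residue field $k'$, and let $\xi'$ be its place onto $k'$. The place $\st$ on $R_P$ is henselian with residue field $k'$. Hence, by the universal property of the henselization and Hensel's Lemma (see \cite{EP05}), there is a $K$-embedding $\iota\colon K'\to R_P$ with $\st\circ\,\iota=\xi'$.

Over $k'$, the characteristic polynomial of $\hat a(\xi)$ is the product of two coprime monic factors, one with roots near $1$ and one with roots near $0$. By Hensel's Lemma, this lifts to a factorization $gh$ of the characteristic polynomial of $a$ over $K'$. Choose $r\in K'[X]$ with $r\equiv1\bmod g$ and $r\equiv0\bmod h$. Then $\pi_P=\iota(r(a))$. Therefore $u_P=\iota(u)$ for a vector $u$ over $K'$ which does not depend on $P$. The line $\ell_P$ is obtained by dividing $u$ by a coordinate of least value and applying $\xi'$.
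\end{proof}

The map $\lambda^{-1}(A)\to A$ is a continuous surjection of compact spaces, hence a quotient map. By the two claims, $P\mapsto\ell_P$ induces a continuous map $\ell\colon A\to\PP^{m-1}(\R)$. Since $\|e-e'\|<1$, the projection $e$ is injective on the image of $e'$. Thus $L=e(\ell)$ is a line subbundle of $E$, and $s'=ee'\hat b$ is a section of $L$. As $es=s$, we have
\[|s'-s|\le|e'\hat b-s|\le|e'(\hat b-s)|+|(e'-e)s|<\tfrac18+\tfrac14<\tfrac12.\]
Lemma~\ref{lem:approx} completes the proof.
\end{proof}

\section{Metrizable spaces}\label{sec:met}

In this section, $M$ is a compact metrizable space. Assuming \plin, we embed $M$ into the space of $\R$-places of
\[F=\Q(x_1,x_2,\dots),\]
and then remove the places outside $M$ by an algebraic extension.

\subsection{A tower of partial places}

The description of the real places of a function field by the real points of its projective models goes back to Sch\"ulting (\cite{Sch82}). A continuous map from $M$ to the real points of a model may be regarded as a family of partial places. It assigns values, continuously, to those rational functions which define morphisms from the model to $\PP^1$. To make one more function take values we have to blow up.

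\begin{fact}[\cite{Hir64}]\label{fact:hironaka}
Let $V$ be a smooth projective variety over $\Q$, and let $a\in\Q(V)$. There is a finite composition $V'\to V$ of blow-ups along smooth centres such that $a$ defines a morphism $V'\to\PP^1$.
\end{fact}

The next lemma says that a small perturbation always suffices to remove an indeterminacy. It plays the part of the non-isolation hypothesis in an omitting types argument, and it is the only point of the construction at which \plin\ is used.

\begin{lemma}\label{lem:lift}
Suppose that $M$ has \plin. Let $V$ be a smooth projective variety over $\Q$, and let $\beta\colon V'\to V$ be a finite composition of blow-ups along smooth centres. Then every continuous $\phi\colon M\to V(\R)$ is a uniform limit of maps $\beta\circ\phi'$ with $\phi'\colon M\to V'(\R)$ continuous.
\end{lemma}
\begin{proof}
By induction and uniform continuity, it suffices to treat a single blow-up, with centre $Z$ say. Then $Z(\R)$ is a closed submanifold of positive codimension of the compact manifold $V(\R)$, and $V'(\R)$ is the differentiable blow-up of $V(\R)$ along it (see \cite{AK92}).

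Fix a metric on $V(\R)$ and $\epsilon>0$. Let $N$ be the normal bundle of $Z(\R)$. Identify a closed tubular neighbourhood $T$ with the disc bundle of radius $\delta$ in $N$, where $\delta$ is so small that the discs have diameter less than $\epsilon$ in $V(\R)$. Then
\[\beta^{-1}(T)=\{(z,l,v)\mid z\in Z(\R),\ l\text{ a line in }N_z,\ v\in l,\ |v|\le\delta\},\]
and $\beta(z,l,v)=(z,v)$.

On $A=\phi^{-1}(T)$ write $\phi(y)=(z(y),s(y))$, so that $s$ is a section of $E=z^*N$. Let $B=\{y\in A\mid|s(y)|\ge\delta/2\}$. By \plin, there is a line subbundle $L\subseteq E$ which is spanned by $s$ over $B$. Choose a continuous $h\colon[0,\delta]\to[0,1]$ which vanishes on $[0,\delta/2]$ and has $h(\delta)=1$. Define
\[\phi'(y)=\begin{cases}\big(z(y),\,L_y,\,h(|s(y)|)\,s(y)\big)&\text{if }\phi(y)\in T,\\ \beta^{-1}(\phi(y))&\text{if }\phi(y)\notin\operatorname{int}T.\end{cases}\]
The first expression lies in $\beta^{-1}(T)$, because $h(|s|)s$ vanishes outside $B$. The two cases describe closed sets which cover $M$, and the expressions agree on the overlap, where $|s|=\delta$. Hence $\phi'$ is continuous. The points $\beta\phi'(y)$ and $\phi(y)$ are equal or lie in the same disc, so their distance is less than $\epsilon$.
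\end{proof}

\begin{proposition}\label{prp:embed}
If $M$ has \plin, then $M$ embeds into $M(F)$.
\end{proposition}
\begin{proof}
List the elements of $F$, allowing repetitions, as $a_1,a_2,\dots$ with $a_n\in\Q(x_1,\dots,x_n)$. Let $g_1,g_2,\dots$ be continuous real functions which separate the points of $M$, each occurring infinitely often in the list.

Put $V_0=\operatorname{Spec}\Q$. Given $V_{n-1}$, apply Fact~\ref{fact:hironaka} to $V_{n-1}\times\PP^1$, with coordinate $x_n$ on the second factor, and to the function $a_n$. We obtain a smooth projective model $V_n$ of $\Q(x_1,\dots,x_n)$ with morphisms
\[\beta_n\colon V_n\to V_{n-1}\qquad\text{and}\qquad x_n,a_n\colon V_n\to\PP^1.\]
Fix a metric $d$ on $\PP^1(\R)$. Recursively choose metrics $d_n$ on $V_n(\R)$ for which $\beta_n$ and $x_n$ are $1$-Lipschitz. This can be done by adding the pull-backs of $d_{n-1}$ and $d$ to any compatible metric. We use the same letters for the uniform distances between maps.

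Let $\phi_0$ be the map from $M$ to the point $V_0(\R)$. Given $\phi_{n-1}$, apply Lemma~\ref{lem:lift} to
\[(\phi_{n-1},g_n)\colon M\to V_{n-1}(\R)\times\PP^1(\R).\]
This yields a continuous $\phi_n\colon M\to V_n(\R)$ with
\[d_{n-1}(\beta_n\phi_n,\phi_{n-1})<2^{-n}\qquad\text{and}\qquad d(x_n\phi_n,g_n)<2^{-n}.\]
For fixed $k$, the maps $\beta_{k+1}\cdots\beta_n\phi_n$ form a uniformly Cauchy sequence as $n\to\infty$. Let $\psi_k\colon M\to V_k(\R)$ be the limit. Then $\beta_k\psi_k=\psi_{k-1}$ and $d_k(\psi_k,\phi_k)\le2^{-k}$, whence
\begin{equation}\label{eq:close}
d(x_k\psi_k,g_k)\le2^{1-k}.
\end{equation}

Fix $y\in M$. The real point $\psi_k(y)$ determines a local ring $\OO_k\subseteq F$ of the scheme $V_k$, together with a local homomorphism $\OO_k\to\R$. As $\beta_k\psi_k=\psi_{k-1}$, these rings form an increasing chain and the homomorphisms are compatible. So $\OO=\bigcup_k\OO_k$ is a local ring with a local homomorphism to $\R$. Since $a_n$ is a morphism on $V_n$, either $a_n$ or its inverse belongs to $\OO_n$. Thus $\OO$ is a valuation ring of $F$, and we have obtained an $\R$-place $\sigma(y)$ of $F$ with
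\[\sigma(y)(a_n)=a_n(\psi_n(y))\qquad\text{for all }n.\]
This formula shows that $\sigma\colon M\to M(F)$ is continuous.

If $y\neq y'$, then one function $g$ with $g(y)\ne g(y')$ occurs as $g_k$ for arbitrarily large $k$. By \eqref{eq:close}, the places $\sigma(y)$ and $\sigma(y')$ differ at $x_k$ for some such $k$. Hence $\sigma$ is injective, and it is an embedding because $M$ is compact.
\end{proof}

\subsection{Removing the other places}

Closed subspaces of realizable spaces are realizable by \cite{EO11}. We include a proof, since we want the field to remain countable.

\begin{lemma}\label{lem:cut}
Let $K_0$ be a field and let $Y\subseteq M(K_0)$ be closed. There is an algebraic extension $K$ of $K_0$ such that restriction maps $M(K)$ homeomorphically onto $Y$.
\end{lemma}
\begin{proof}
Consider the pairs $(K,\tau)$, where $K$ lies between $K_0$ and a fixed algebraic closure, and $\tau\colon Y\to M(K)$ is continuous with $\tau(y)|_{K_0}=y$ for all $y$. Order them by extension. Compatible $\R$-places on a chain of fields define an $\R$-place on the union, and continuity is tested on one field element at a time. So Zorn's Lemma gives a maximal pair $(K,\tau)$. It suffices to show that $\tau$ is surjective.

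Suppose that $\xi_0\in M(K)\setminus\tau(Y)$. By Fact~\ref{fact:basic}, there is $a\in H(K)$ with $\hat a>0$ on $\tau(Y)$ and $\hat a(\xi_0)<0$. Then $a$ is not a square in $K$. Put $K'=K(\sqrt a)$.

Let $\xi\in\tau(Y)$ have valuation ring $\OO_\xi$. Since $2a$ is a unit of $\OO_\xi$, the integral closure of $\OO_\xi$ in $K'$ is $\OO_\xi[\sqrt a]$. The extensions of $\xi$ to $\R$-places of $K'$ therefore correspond to its extensions to homomorphisms $\OO_\xi[\sqrt a]\to\R$. Exactly one of these takes a positive value at $\sqrt a$. Thus restriction is a continuous bijection from the compact set
\[\{\eta\in M(K')\mid\eta|_K\in\tau(Y)\text{ and }\eta(\sqrt a)\ge0\}\]
onto $\tau(Y)$. Its inverse lifts $\tau$ to $K'$, which contradicts maximality.
\end{proof}

\subsection{The full picture for metrizable spaces}

\begin{proof}[Proof of part (A) of Theorem~\ref{thm:main}]
We have $\pcr\Rightarrow\pr\Rightarrow\ptr$ by definition. Propositions~\ref{prp:nec} and~\ref{prp:elem} give $\ptr\Rightarrow\plin$. If $M$ has \plin, then it embeds into $M(F)$ by Proposition~\ref{prp:embed}. If $M$ embeds into $M(F)$, then by Lemma~\ref{lem:cut} it is realized by an algebraic extension of $F$, which is countable.
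\end{proof}

\begin{proof}[Proof of part (C) of Theorem~\ref{thm:main}]
The first assertion follows from (A) and Lemma~\ref{lem:dim}.

Identify the space of lines in $\R^2=\mathbb{C}$ with $S^1$ by sending the line through a unit vector $z$ to $z^2$. Then \plin\ for trivial bundles of rank $2$ is exactly the condition that squares of circle-valued maps on closed subsets extend. By Proposition~\ref{prp:nec}, this condition holds for every closed subspace of every $M(K)$. It fails for the disc, since the square of the identity map of the boundary circle has degree $2$. This proves the last assertion and one direction of the second.

Now let $M$ be compact metrizable of dimension $2$, and assume the squaring condition. By (A), it suffices to verify \plin. Let $A,B,E,s$ be given. By Lemma~\ref{lem:dim}, we may assume that $E$ has rank $2$. Covering dimension and inductive dimension agree for compact metrizable spaces. So $A$ has a finite open cover $U_1,\dots,U_k$ such that $E$ is trivial over each $\overline{U_i}$ and the union $W$ of the boundaries has dimension at most $1$. By Lemma~\ref{lem:dim} applied to $W$, the section $s$ extends to a nowhere vanishing section over $B\cup W$.

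The closed sets $A_i=\overline{U_i}\setminus\bigcup_{j<i}U_j$ cover $A$, and their pairwise intersections lie in $W$. By the squaring condition, the line spanned by $s$ over $A_i\cap(B\cup W)$ extends over $A_i$. These extensions agree on the intersections, and together they form the required subbundle.
\end{proof}

\section{Non-metrizable spaces}\label{sec:nonmet}

For part (B), the main point is to find a space which has \plin\ and is not realizable.

\subsection{Self-similarity}

\begin{definition}
Let $\xi\in M(K)$. A tuple $(f_0,f_1,f_2,f_3)$ of distinct elements of $K$ is \emph{self-similar at $\xi$, with ratio $c\in\PP^1(\R)$}, if
\[\xi\left(\frac{f_3-f_i}{f_j-f_i}\right)=c\qquad\text{whenever }0\le i<j\le2.\]
\end{definition}

That is, $f_3$ occupies the same position at each of the three scales given by pairs from $f_0,f_1,f_2$. This can only happen in a degenerate way.

\begin{lemma}\label{lem:self}
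The ratio of a self-similar tuple is $0$, $1$ or $\infty$. Consequently, if a tuple is self-similar at every point of a connected subset of $M(K)$, then its ratio is constant there.
\end{lemma}
\begin{proof}
After an affine change of coordinates, we may assume $f_0=0$ and $f_1=1$. Suppose that $c\neq0,\infty$. From $\xi(f_3)=c$ and $\xi(f_3/f_2)=c$ we get $\xi(f_2)=1$. Hence
\[c-1=\xi(f_3-1)=\xi\left(\frac{f_3-1}{f_2-1}\right)\xi(f_2-1)=c\cdot0=0.\]
The second assertion follows because the ratio is a continuous function of $\xi$.
\end{proof}

\subsection{`Line extension' does not imply `realizable'}

\begin{example}\label{ex:star}
For an infinite cardinal $\kappa$, regarded as a discrete space, let $S_\kappa$ be the one-point compactification of $\kappa\times(0,1]$. Write $o$ for the added point, and put $(\alpha,0)=o$ for all $\alpha<\kappa$. Then $S_\kappa$ is the union of the arcs $\{(\alpha,t)\mid t\in[0,1]\}$, which meet only in $o$. Every neighbourhood of $o$ contains all but finitely many of these arcs, so $\dim S_\kappa=1$. By Lemma~\ref{lem:dim}, $S_\kappa$ has \plin.
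\end{example}

Put $\mathfrak c=2^{\aleph_0}$. We use the following case of the Erd\H os--Rado Theorem (\cite{ER56}): if $\kappa>2^{2^{\mathfrak c}}$, then every colouring of the three-element subsets of $\kappa$ with at most $\mathfrak c$ colours has an infinite homogeneous set.

\begin{proposition}\label{prp:star}
If $\kappa>2^{2^{\mathfrak c}}$, then $S_\kappa$ does not embed into $M(K)$ for any field $K$.
\end{proposition}
\begin{proof}
Suppose that $S_\kappa\subseteq M(K)$, and write $\xi_{\alpha,t}$ for the place $(\alpha,t)$. The function which takes the value $t$ at $(\alpha,t)$ and vanishes on all other arcs is continuous. By Fact~\ref{fact:basic}, there are therefore $f_\alpha\in H(K)$ such that
\begin{equation}\label{eq:tips}
|\xi_{\alpha,1}(f_\alpha)-1|<\tfrac1{10}\qquad\text{and}\qquad|\xi_{\beta,1}(f_\alpha)|<\tfrac1{10}\quad\text{for }\beta\ne\alpha.
\end{equation}
In particular, the $f_\alpha$ are distinct. Colour each triple $\alpha<\beta<\gamma$ by the pair of continuous maps $[0,1]\to\PP^1(\R)$ given by
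\[p(t)=\xi_{\gamma,t}\left(\frac{f_\gamma-f_\alpha}{f_\beta-f_\alpha}\right),\qquad q(t)=\xi_{\alpha,t}\left(\frac{f_\alpha-f_\gamma}{f_\beta-f_\gamma}\right).\]
There are at most $\mathfrak c$ colours. So there are $\alpha_0<\alpha_1<\alpha_2<\alpha_3$ all of whose triples have the same colour $(p,q)$. Write $h_i=f_{\alpha_i}$.

For each $t$, the tuple $(h_0,h_1,h_2,h_3)$ is self-similar at $\xi_{\alpha_3,t}$ with ratio $p(t)$. Likewise, $(h_3,h_2,h_1,h_0)$ is self-similar at $\xi_{\alpha_0,t}$ with ratio $q(t)$. By Lemma~\ref{lem:self}, both $p$ and $q$ are constant, with values in $\{0,1,\infty\}$. At $t=1$, by \eqref{eq:tips}, the numerators defining $p$ and $q$ have absolute value greater than $\frac45$, and the denominators have absolute value less than $\frac15$. Hence $p$ and $q$ are both constantly $\infty$.

Now take $t=0$ and the triple $\alpha_0<\alpha_1<\alpha_2$, and put $r=(h_2-h_0)/(h_1-h_0)$. The place $o$ sends $r$ to $p(0)=\infty$. It therefore sends
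\[\frac{h_0-h_2}{h_1-h_2}=\frac{r}{r-1}\]
to $1$. But the value of this element at $o$ is $q(0)=\infty$, a contradiction.
\end{proof}

\subsection{The full picture for compact spaces}

\begin{proof}[Proof of part (B) of Theorem~\ref{thm:main}]
Propositions~\ref{prp:nec} and~\ref{prp:elem} give $\ptr\Rightarrow\plin$. Conversely, let $M$ have \plin, and choose a compact metrizable space $N$ elementarily equivalent to $M$. By Proposition~\ref{prp:elem}, $N$ has \plin, so $N$ is realizable by part (A). Thus $M$ has \ptr.

For $\kappa>2^{2^{\mathfrak c}}$, the space $S_\kappa$ has \plin\ by Example~\ref{ex:star}, and hence \ptr. It is not realizable by Proposition~\ref{prp:star}. Finally, a non-metrizable Boolean space has \pr\ by \cite{Osi10}, and it cannot have \pcr.
\end{proof}

\end{document}
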